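# A short proof of the Avdeev–Gorfinkel theorem on solvable spherical subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avdeev and Gorfinkel determined the extended weight semigroup of $G/H$, where $G$ is a simply connected semisimple group and $H$ is a connected solvable spherical subgroup. We give a short proof that uses only textbook Lie theory. Let $N$ be the unipotent radical of $H$, contained in a maximal unipotent subgroup $U$. In suitable coordinates on $U/N$, each root vector acts either by zero or as a monomial times one partial derivative. The defining relations of a simple $G$-module then identify its $N$-invariants with the polynomials of bounded degree in each variable, and the theorem follows.

## 1. The theorem

We work over $\mathbb C$. Let $G$ be a connected semisimple group, $B=TU$ a Borel subgroup, and $B^-$ the opposite Borel subgroup. Let $\Delta_+$ and $\Pi$ be the sets of positive and simple roots. For $\beta\in\Delta_+$, fix a root vector $e_\beta$, put $U_\beta=\exp(\mathbb Ce_\beta)$, and let $\operatorname{Supp}\beta$ be the set of simple roots that occur in $\beta$. The fundamental weights are $\omega_\alpha$, $\alpha\in\Pi$. We write $V(\lambda)$ for the simple module of highest weight $\lambda$, and $\lambda^*$ for the highest weight of its dual.

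Every connected solvable subgroup of $G$ is conjugate to one of the form
$$H=S\ltimes N,\qquad S\subset T,\quad N\subset U .$$
Fix such an $H$ and assume that it is *spherical*, that is, a Borel subgroup has an open orbit in $G/H$. We identify characters of $H$ with characters of $S$, and write $\tau$ for restriction of characters from $T$ to $S$.

The *extended weight semigroup* $\widehat\Lambda_+(G/H)$ is the set of weights of nonzero $(B\times H)$-semi-invariant functions in $\mathbb C[G]$. It records which simple modules occur in the spaces of sections of homogeneous line bundles on $G/H$. Since $\mathbb C[G]=\bigoplus_\lambda V(\lambda)^*\otimes V(\lambda)$, we have
$$\widehat\Lambda_+(G/H)=\{(\lambda^*,\chi)\ :\ \chi\text{ is a weight of }S\text{ in }V(\lambda)^N\}.\tag{1}$$

Let $\varphi_1,\dots,\varphi_m$ be the weights of $S$ in $\mathfrak u/\mathfrak n$, listed with multiplicity. (Lemma 1 shows that they are distinct.) A root $\beta\in\Delta_+$ is *active* if $e_\beta\notin\mathfrak n$. Let $\Psi_j$ be the set of active roots $\beta$ with $\tau(\beta)=\varphi_j$.

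For an active root $\beta$, let $\pi(\beta)$ be the unique $\alpha\in\operatorname{Supp}\beta$ with the following property:

> **(P)** Whenever $\beta$ is written as a sum of two positive roots, a summand is active if and only if its support does not contain $\alpha$.

This is the definition used in [AG], and it comes from [A1, Proposition 3]. We do not rely on that proposition: existence is proved in Lemma 3 and uniqueness in §4. Finally, put
$$\lambda_j=\sum_{\alpha\in\pi(\Psi_j)}\omega_\alpha .$$

**Theorem** (Avdeev–Gorfinkel [AG, Theorem 4]). *If $G$ is simply connected, then $\widehat\Lambda_+(G/H)$ is freely generated by the elements*
$$(\omega_\alpha^*,\ \tau(\omega_\alpha)),\quad\alpha\in\Pi,\qquad\text{and}\qquad(\lambda_j^*,\ \tau(\lambda_j)-\varphi_j),\quad 1\le j\le m .$$

## 2. Earlier proofs, and what is new

I know of two earlier proofs.

The original proof [AG] has four stages.

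1. The semigroup is shown to be free, using $B$-stable divisors.
2. Its rank is computed.
3. A vector is written down in each $V(\lambda_j)$, and a computation with structure constants shows that $\mathfrak n$ kills it.
4. The corresponding functions on $G$ are shown to be irreducible.

That proof also imports the structure theory of active roots from [A1]: Theorem 1, Lemma 4, Propositions 1, 2, 3 and 10(c), and Corollary 11.

The second proof is due to Avdeev [A3, §7]. It avoids the explicit vectors and allows $H\subset B$ to be disconnected. It deduces the theorem from the main results of [A3], which describe the semigroup of an arbitrary spherical subgroup in terms of its simple spherical roots, together with criteria for a simple root to be a spherical root. It therefore rests on the theory of colors and spherical roots.

**What is new here is the proof.** We compute $V(\lambda)^N$ directly, for all $\lambda$ at once, and read off both generation and freeness from the answer. None of the four stages above is needed. We use no result from the theory of spherical varieties or of active roots, and there is no case analysis.

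Apart from basic facts on root systems and unipotent groups, the only input is the standard presentation of a simple module.

> **Presentation** [H, §21.4]. Let $\lambda=\sum l_\alpha\omega_\alpha$ be dominant, and let $\xi\in V(\lambda)^*$ be a lowest weight vector, of weight $-\lambda$. As a $\mathfrak u$-module, $V(\lambda)^*$ is generated by $\xi$ with defining relations $e_\alpha^{\,l_\alpha+1}\xi=0$, $\alpha\in\Pi$.

This is the usual description of a finite-dimensional simple module as a quotient of a Verma module, taken for $B^-$. That Verma module is free of rank one over the enveloping algebra of $\mathfrak u$. The relations are singular vectors in it, so they generate the same submodule over $\mathfrak u$ as over $\mathfrak g$. The statement does not involve $H$.

**Sources of the ideas.** Realizing $V(\lambda)$ as the space of solutions of the equations $e_\alpha^{l_\alpha+1}f=0$ on $U$ is Zhelobenko's method of indicator systems [Z]. Lemma 1 uses Malcev coordinates to reprove known facts: the linearization of $U/N$ [M, Lemma 1.4] and one direction of the sphericity criterion [A1, Theorem 1].

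The vector fields of Lemma 2 correspond to Demazure roots [D]. Their use for solvable spherical subgroups goes back to Luna (see [A2, §4]). Lemma 2 is a coordinate version of results of Gandini and Pezzini [GP, §2.1]: our "level" is their map $\delta$ on weakly active roots, whose combinatorics they study further. Their treatment builds on [A1] and [A2], and [A2] uses the Theorem. Here the facts we need are proved directly, and the Theorem is deduced from them.

## 3. The proof

The group $SU$ acts on $U/N$, with $U$ acting by left translation and $S$ by conjugation. Let $o$ be the base point, and put $A=\mathbb C[U/N]$ with the action $(gf)(z)=f(g^{-1}z)$. Then $\mathfrak u$ acts on $A$ by derivations, that is, by vector fields, and $e_\beta$ adds $\tau(\beta)$ to $S$-weights. The stabilizer of $o$ in $\mathfrak u$ is $\mathfrak n$, so
$$\beta\text{ is active}\iff\text{the vector field }e_\beta\text{ does not vanish at }o.\tag{2}$$

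### Coordinates on $U/N$

**Lemma 1.** *After renumbering the $\varphi_j$, the algebra $A$ is a polynomial ring $\mathbb C[x_1,\dots,x_m]$, with $o$ as the origin, and:*

(a) *$x_j$ has $S$-weight $-\varphi_j$;*

(b) *$\mathfrak u\,x_j\subset\mathbb C[x_1,\dots,x_{j-1}]$;*

(c) *$\varphi_1,\dots,\varphi_m$ are linearly independent over $\mathbb Z$.*

*Proof.* Adjoin the root subgroups $U_\gamma$ to $N$ one at a time, in order of decreasing height. At each stage the product of the root subgroups used so far is a closed normal subgroup of $U$, so its product with $N$ is a closed subgroup. Discarding repetitions, we get a chain
$$N=N_m\subsetneq\dots\subsetneq N_0=U,\qquad N_{j-1}=U_{\gamma_j}N_j .$$
The intersection $U_{\gamma_j}\cap N_j$ is a proper algebraic subgroup of $U_{\gamma_j}\cong\mathbb C$, hence trivial. Also $N_j$ is normal in $N_{j-1}$, being of codimension one in a unipotent group. Thus $N_{j-1}=U_{\gamma_j}\ltimes N_j$.

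It follows that
$$(x_1,\dots,x_m,n)\longmapsto\exp(x_1e_{\gamma_1})\cdots\exp(x_me_{\gamma_m})\,n$$
is an isomorphism of varieties $\mathbb C^m\times N\to U$, and that the right $N_j$-invariant functions on $U$ form the ring $\mathbb C[x_1,\dots,x_j]$. In particular $A=\mathbb C[x_1,\dots,x_m]$.

(a) The $e_{\gamma_j}$ give a basis of $\mathfrak u/\mathfrak n$, so we may take $\varphi_j=\tau(\gamma_j)$. Then $x_j(s^{-1}us)=\varphi_j(s)^{-1}x_j(u)$ for $s\in S$.

(b) On $N_{j-1}$, the function $x_j$ is the quotient homomorphism onto $N_{j-1}/N_j\cong\mathbb C$. Hence $x_j(ug)=x_j(u)+x_j(g)$ for all $u\in U$ and $g\in N_{j-1}$. The action of $\mathfrak u$ commutes with right translations and kills constants, so every function in $\mathfrak u\,x_j$ is right $N_{j-1}$-invariant.

(c) Suppose that $\sum a_j\varphi_j=0$ with $a_j\in\mathbb Z$. Define a rational function on the open cell $B^-U\cong B^-\times U$ of $G$ by $F(bu)=\prod_j x_j(u)^{a_j}$. It is left $B^-$-invariant and right $N$-invariant. It is right $S$-invariant by (a), because $bus=(bs)(s^{-1}us)$. Since $H$ is spherical, $G$ has a dense $(B^-,H)$-double coset. So $F$ is constant, and all $a_j$ are zero. ∎

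### The action of the root vectors

Write $\partial_j=\partial/\partial x_j$. Monomials are allowed to have any nonzero coefficient.

**Lemma 2.** *For $\beta\in\Delta_+$, the vector $e_\beta$ acts on $A$ either by zero or as $p_\beta\,\partial_j$, for some $j$ and some monomial $p_\beta$ in $x_1,\dots,x_{j-1}$. In the second case we say that $\beta$ has **level** $j$, and then*
$$\tau(\beta)\in\varphi_j+\mathbb Z\varphi_1+\dots+\mathbb Z\varphi_{j-1}.\tag{3}$$
*The set $\Psi_j$ consists of the roots $\beta$ of level $j$ for which $p_\beta$ is constant.*

*Proof.* By Lemma 1(a) and (c), every $S$-weight vector in $A$ is a monomial. Suppose that $e_\beta x_j\ne0$. This is a weight vector of weight $\tau(\beta)-\varphi_j$, so by Lemma 1(b) it is a monomial $p_\beta$ in $x_1,\dots,x_{j-1}$. This gives (3). By linear independence, (3) holds for at most one $j$. So $e_\beta$ kills all other coordinates and acts as $p_\beta\partial_j$.

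By (2), such a $\beta$ is active exactly when $p_\beta(o)\neq0$, that is, when $p_\beta$ is constant. In that case $\tau(\beta)=\varphi_j$. A root whose vector acts by zero is not active. ∎

**Lemma 3.** *The set $\pi(\Psi_j)$ is the set of simple roots of level $j$.*

*Proof.* Let $\beta=\sum k_\alpha\alpha\in\Psi_j$.

*Step 1: exactly one $\alpha\in\operatorname{Supp}\beta$ has level $j$, and it has $k_\alpha=1$.*

Up to a scalar, $e_\beta$ is an iterated commutator of simple root vectors, in which $e_\alpha$ occurs $k_\alpha$ times. Since $e_\beta$ acts nontrivially, every $\alpha\in\operatorname{Supp}\beta$ has a level. Let $i$ be the largest of these levels. By (3), the sum $\tau(\beta)=\sum k_\alpha\tau(\alpha)$ contains $\varphi_i$ with coefficient $\sum_{\alpha\text{ of level }i}k_\alpha>0$. But $\tau(\beta)=\varphi_j$. So $i=j$, and this coefficient is $1$.

*Step 2: this $\alpha$ satisfies* (P), *so $\alpha=\pi(\beta)$.*

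Let $\beta=\gamma+\delta$ with $\gamma,\delta\in\Delta_+$. Since $k_\alpha=1$, we may assume that $\alpha\in\operatorname{Supp}\delta$ and $\alpha\notin\operatorname{Supp}\gamma$. Then $e_\gamma$ is, up to a scalar, an iterated commutator of simple root vectors that kill $x_j$. Hence $e_\gamma x_j=0$, and
$$e_\gamma(e_\delta x_j)=[e_\gamma,e_\delta]\,x_j .$$
The right side is a nonzero multiple of $e_\beta x_j$, so it is a nonzero constant. Therefore $e_\gamma$ does not vanish at $o$, and $e_\delta x_j$ is not constant. By (2) and Lemma 2, $\gamma$ is active and $\delta$ is not. This is (P).

*Step 3: every simple root $\alpha$ of level $j$ lies in $\pi(\Psi_j)$.*

Among the roots of level $j$ whose support contains $\alpha$, choose $\beta$ of maximal height. Suppose that $p_\beta$ is not constant. Since $U$ is transitive on $U/N$, we have $e_\gamma p_\beta\ne0$ for some $\gamma\in\Delta_+$. As $p_\beta$ involves only $x_1,\dots,x_{j-1}$, the level of $\gamma$ is less than $j$. Hence $e_\gamma x_j=0$, and
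$$[e_\gamma,e_\beta]\,x_j=e_\gamma p_\beta\neq0 .$$
So $\beta+\gamma$ is a root of level $j$, contrary to maximality. Thus $p_\beta$ is constant and $\beta\in\Psi_j$. By Steps 1 and 2, $\pi(\beta)=\alpha$. ∎

### The $N$-invariants of a simple module

**Proposition.** *Let $\lambda=\sum l_\alpha\omega_\alpha$ be a dominant weight of $G$. The weights of $S$ in $V(\lambda)^N$ are the characters $\tau(\lambda)-\sum_j a_j\varphi_j$, where the integers $a_j$ satisfy*
$$0\le a_j\le l_\alpha\qquad\text{for all }j\text{ and all }\alpha\in\pi(\Psi_j).\tag{4}$$
*Each has multiplicity one.*

*Proof.* Frobenius reciprocity gives
$$V(\lambda)^N\cong\operatorname{Hom}_U(V(\lambda)^*,A)=\operatorname{Hom}_{\mathfrak u}(V(\lambda)^*,A).$$
Here $v$ corresponds to the map that sends $\eta\in V(\lambda)^*$ to the function $uN\mapsto\langle\eta,uv\rangle$. The inverse is given by evaluation at $o$.

By the Presentation, the map $v\mapsto f_v$, where $f_v(uN)=\langle\xi,uv\rangle$, is therefore an isomorphism
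$$V(\lambda)^N\ \cong\ \{f\in A\ :\ e_\alpha^{\,l_\alpha+1}f=0\text{ for all }\alpha\in\Pi\}.$$
It lowers $S$-weights by $\tau(\lambda)$, because $(sf_v)(uN)=\langle s\xi,usv\rangle=\lambda(s)^{-1}f_{sv}(uN)$.

By Lemmas 2 and 3, $e_\alpha$ acts by zero unless $\alpha\in\pi(\Psi_j)$ for some $j$. In that case $p_\alpha$ does not involve $x_j$, so
$$e_\alpha^{\,l_\alpha+1}f=p_\alpha^{\,l_\alpha+1}\,\partial_j^{\,l_\alpha+1}f .$$
This vanishes if and only if $\deg_{x_j}f\le l_\alpha$. Hence the solution space has as a basis the monomials $x_1^{a_1}\cdots x_m^{a_m}$ that satisfy (4). Their weights $-\sum a_j\varphi_j$ are distinct. ∎

### Proof of the Theorem

Since $G$ is simply connected, each $\omega_\alpha$ is a weight of $G$. The combination of the proposed generators with integer coefficients $b_\alpha$ and $a_j$ is
$$\Bigl(\lambda^*,\ \tau(\lambda)-\sum_j a_j\varphi_j\Bigr),\qquad\text{where }\ \lambda=\sum_\alpha b_\alpha\omega_\alpha+\sum_j a_j\lambda_j .\tag{5}$$
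Write $\lambda=\sum l_\alpha\omega_\alpha$. The sets $\pi(\Psi_j)$ are pairwise disjoint by Lemma 3. So $b_\alpha=l_\alpha-a_j$ for $\alpha\in\pi(\Psi_j)$, and $b_\alpha=l_\alpha$ if $\alpha$ lies in none of these sets.

Thus all $a_j$ and $b_\alpha$ are nonnegative if and only if $\lambda$ is dominant and (4) holds. By (1) and the Proposition, the nonnegative combinations (5) are exactly the elements of $\widehat\Lambda_+(G/H)$.

Finally, the pair (5) determines $\lambda$, then the $a_j$ by Lemma 1(c), and then the $b_\alpha$. So the generators are free. ∎

## 4. Complements

**Uniqueness in the definition of $\pi$.** The statement of the Theorem presupposes that at most one simple root satisfies (P). For completeness, here is a proof, independent of §3.

We claim that for any $\beta\in\Delta_+$ and any distinct $\alpha,\alpha'\in\operatorname{Supp}\beta$, there are $\gamma,\delta\in\Delta_+$ with
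$$\beta=\gamma+\delta,\qquad\alpha\in\operatorname{Supp}\gamma,\qquad\alpha'\in\operatorname{Supp}\delta .$$
Use induction on the height of $\beta$. Write $\beta=\mu+\nu$ with $\mu,\nu\in\Delta_+$ and $\alpha\in\operatorname{Supp}\mu$. If $\alpha'\in\operatorname{Supp}\nu$, we are done. Otherwise $\alpha'\in\operatorname{Supp}\mu$, and by induction $\mu$ has a decomposition $\gamma+\delta$ of the required kind. Since $[e_\nu,[e_\gamma,e_\delta]]\ne0$, the Jacobi identity shows that $\gamma+\nu$ or $\delta+\nu$ is a root. Adding $\nu$ to that summand proves the claim.

Now let $\beta$ be active, and suppose that both $\alpha$ and $\alpha'$ satisfy (P). Then neither summand in the claim is active. So $e_\beta\in[\mathfrak n,\mathfrak n]\subset\mathfrak n$, a contradiction.

**Generality.** The proof never uses that $S$ is connected. It therefore applies to every spherical subgroup $S\ltimes N$ with $S\subset T$ and $N\subset U$, which is the generality of [A3, §7]. The Proposition does not require $G$ to be simply connected.

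**Example** ([AG, Example 2]). Let $G=\mathrm{SL}_4$, and let $H$ be a Borel subgroup of $\mathrm{Sp}_4$. Then $m=2$, with $\tau(\alpha_1)=\tau(\alpha_3)=\varphi_1$ and $\tau(\alpha_2)=\varphi_2-\varphi_1$. Up to scalars, the vectors $e_{\alpha_1},e_{\alpha_2},e_{\alpha_3}$ act as $\partial_1,\ x_1\partial_2,\ \partial_1$. Hence $\lambda_1=\omega_1+\omega_3$ and $\lambda_2=\omega_2$. Condition (4) reads $0\le a_1\le\min(l_1,l_3)$ and $0\le a_2\le l_2$, which is the classical branching rule from $\mathrm{SL}_4$ to $\mathrm{Sp}_4$.
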